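# Sharp stable ranges for the homology of unipotent groups over arbitrary rings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Putman, Sam and Snowden proved that the twisted homology of the unitriangular groups $U_n(R)$ is a finitely generated OI-module when the additive group of $R$ is finitely generated. Their theorem gives no stable range. We prove explicit ranges for every ring $R$. For general coefficients the range is exponential in the syzygy degrees of the coefficient system, and we show that this is optimal up to a constant factor. For polynomial coefficients the range is linear. With constant coefficients, $H_i$ is generated in degrees at most $2i$, and the $i$-th Betti number is polynomial in $n$ for $n\ge 2i-1$. Both bounds are sharp for every $i\geq 1$, and we determine the leading term of the polynomial.

## 1. Introduction

### 1.1. Setting

Throughout, $R$ is an associative ring and $k$ is a commutative ring, both with $1\neq0$. We write $[n]=\{1,\dots,n\}$. The group $U_n=U_n(R)$ of upper unitriangular matrices acts on the right $R$-module $R^n$ of columns. We write $x_{ab}$ for the elementary matrix with entry $1$ in position $(a,b)$. We also use $U_S$ and $R^S$ for a finite ordered set $S$.

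A *module* over a category is a functor to $k$-modules. We use two categories.

* $\mathrm{OI}$ is the category of finite totally ordered sets and order-preserving injections.
* $\mathrm{OVI}(R)$ has objects $R^n$. A morphism $R^d\to R^n$ is a matrix whose $j$-th column has lowest nonzero entry $1$, in a row $\lambda_j$, where $\lambda_1<\dots<\lambda_d$. We call $\lambda=\{\lambda_1,\dots,\lambda_d\}$ its *pivot set*.

(The left-module convention of [PSS] amounts to replacing $R$ by its opposite.) Coordinate embeddings give a functor $\mathrm{OI}\to\mathrm{OVI}(R)$. An $\mathrm{OVI}(R)$-module $M$ therefore gives OI-modules
$$\mathbf H_i(M):\ S\longmapsto H_i(U_S;M_S).$$

Put $I_d=k[\mathrm{Hom}_{\mathrm{OI}}([d],-)]$ and $P_d=k[\mathrm{Hom}_{\mathrm{OVI}(R)}(R^d,-)]$. Direct sums of the $I_d$, or of the $P_d$, are called *free*.

For an OI-module $V$, let $K(V)_n$ be the total complex of the cube $S\mapsto V_S$, $S\subseteq[n]$, with $V_S$ in homological degree $n-|S|$. Then $V$ is generated in degrees $\le\rho$ exactly when $H_0K(V)_n=0$ for $n>\rho$. The complex $K(I_d)_n$ is a sum of total complexes of constant cubes. It is acyclic for $n\ne d$ and concentrated in degree $0$ for $n=d$. So the $H_pK$ are the left derived functors of $H_0K$. We write
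$$\operatorname{reg}V\le\rho\quad\text{if}\quad H_pK(V)_n=0\ \text{ for all } p\ge0 \text{ and } n>\rho+p .$$
This is the usual Castelnuovo–Mumford regularity. It implies that $V$ has generators in degrees $\le\rho$ and relations in degrees $\le\rho+1$.

### 1.2. Previous results

Suppose that $(R,+)$ is finitely generated and $k$ is noetherian. Putman, Sam and Snowden [PSS] proved that submodules of finitely generated $\mathrm{OVI}(R)$-modules are finitely generated. Their main theorem says that $\mathbf H_i(M)$ is finitely generated whenever $M$ is. Hence, over a field, $\dim H_i(U_n;M_n)$ is eventually polynomial in $n$. They give no bound on the degrees of generators, the onset of polynomiality, or the degree of the polynomial.

Laudone [L] extended the OI-structure on $H_i(U_n(\mathbb F_q);\mathbb F_q)$ to a finitely generated module over a $0$-Hecke category. For $R=\mathbb Z$ and $k=\mathbb Q$, Dwyer [D] showed that $\dim H_i(U_n;k)$ is the number of permutations of $[n]$ with $i$ inversions.

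For abstract OI-modules, Gan and Li [GL1] proved $\operatorname{reg}V\le 2^{2^{t_0}}\max(t_0,t_1)$, where $t_0$ and $t_1$ are the generation and relation degrees.

I know of no earlier explicit range in the theorem of [PSS], even for constant coefficients and general $i$, and of no version for arbitrary rings.

### 1.3. New results

Let $F$ be a functor from finitely generated free right $R$-modules to $k$-modules that is polynomial of degree $\le r$ (see §2). It restricts to an $\mathrm{OVI}(R)$-module. A *standard module of weight $\le w$* is a direct sum of modules $P_d\otimes_k F$ with $d+r\le w$. For example, a free module generated in degrees $\le w$ is standard of weight $\le w$.

**Theorem A.** *Let $R$ and $k$ be arbitrary. Let $\cdots\to Q_1\to Q_0\to M\to0$ be a resolution of an $\mathrm{OVI}(R)$-module, with $Q_j$ standard of weight $\le d_j\in\mathbb N\cup\{\infty\}$. Put*
$$D_s=\max_{0\le j\le s}\bigl(d_j+2(s-j)\bigr).$$

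1. *$\mathbf H_i(M)$ is generated in degrees $\le 2^{D_i+1}-2$.*
2. *$\operatorname{reg}\mathbf H_i(M)\le 2^{D_{i+1}+1}-2$.*
3. *Suppose that $k$ is a field, $D_{i+1}<\infty$, and $H_i(U_n;M_n)$ is finite-dimensional for all $n$. Then its dimension is a polynomial in $n$ for $n\ge 2^{D_{i+1}+1}-D_{i+1}-2$. If moreover $(R,+)$ is finitely generated and $Q_0,\dots,Q_i$ are finitely generated and free, this polynomial has degree $\le\max_{j\le i}(d_j+i-j)$.*

Under the hypotheses of [PSS], their noetherianity theorem provides a resolution by finitely generated free modules. Part (1) then recovers their main theorem (see §6). The ranges are expressed in terms of the syzygy degrees $d_j$ of the coefficient system; we do not claim to bound these in terms of a presentation.

The exponential growth cannot be avoided.

**Theorem B.** *For every $k$ and every $D\ge2$ there is an exact sequence of $\mathrm{OVI}(\mathbb Z)$-modules $0\to Q_1\to Q_0\to M\to0$, with $Q_0,Q_1$ free and finitely generated in degrees $\le D$, such that $\mathbf H_1(M)$ needs a generator in degree $2^D-1$.*

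Theorem A(1) gives the bound $2^{D+3}-2$ for this module. So, as a function of $D_i$, that bound is optimal to within a factor of $10$.

For standard coefficients the ranges are linear.

**Theorem C.** *Let $R$ and $k$ be arbitrary, and let $F$ be polynomial of degree $\le r$. Then*
$$\operatorname{reg}\mathbf H_i(P_d\otimes F)\le d+r+2i .$$
*If $k$ is a field and all the spaces $\mathbf H_i(P_d\otimes F)_n$ are finite-dimensional, their dimension is given for $n\ge d+r+2i$ by a polynomial of degree $\le d+i$.*

In particular, $\dim H_i(U_n;F(R^n))$ grows with degree at most $i$, whatever the degree of $F$. Also, for every ring $R$ and all $n\ge 2i$, the group $H_i(U_n(R);\mathbb Z)$ is generated by the homology of the coordinate subgroups $U_{2i}(R)$.

**Theorem D.** *Let $k$ be a field and let $i\ge1$.*

1. *If $R\otimes_{\mathbb Z}k\ne0$, then the generation degree and the regularity of $\mathbf H_i(k)$ both equal $2i$.*
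2. *Suppose that the homology $H_q(R;k)$ of the additive group is finite-dimensional for all $q$, as holds when $(R,+)$ is finitely generated. Put $\beta=\dim_k R\otimes_{\mathbb Z} k$. Then there is a polynomial*
$$f_i(t)=\frac{\beta^i}{i!}\,t^i+(\text{terms of lower degree})$$
*such that $\dim H_i(U_n(R);k)=f_i(n)$ for all $n\ge2i-1$.*
3. *If, in (2), $k=\mathbb F_2$ and there is a ring homomorphism $R\to\mathbb F_2$, then the equality fails for $n=2i-2$.*

We deduce Theorem A from Theorem C and the following result on OI-modules.

**Theorem E.** *Let $V$ be the middle homology of a complex $X\to Y\to Z$ of free OI-modules generated in degrees $\le D$. Then $\operatorname{reg}V\le2^{D+1}-2$. If $k$ is a field and all $V_n$ are finite-dimensional, then $\dim V_n$ is polynomial for $n\ge2^{D+1}-D-2$.*

For modules presented in degrees $\le D$, this replaces the bound $2^{2^D}D$ supplied by [GL1] with a single exponential. In §7 we give such a module with regularity at least $2^D-3$.

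**Sources of ideas.** The reduction to the stabilizers $U_{n,\lambda}$ and the use of the last-column extension come from [PSS]. Combining hyperhomology with a regularity bound follows the work of Church–Ellenberg [CE] and Gan–Li [GL2] on congruence subgroups. Lemmas 5.1 and 7.1 were suggested by the logarithmic bounds of Buss and Pitassi [BP] for Nullstellensatz refutations of the induction principle. The proofs of Theorems A–E use only standard homological algebra and the facts about cross effects recalled next.

## 2. A lemma on polynomial functors

The cross effects of Eilenberg and Mac Lane [EM] give natural decompositions
$$F(V_1\oplus\dots\oplus V_m)=\bigoplus_{T\subseteq[m]}\mathrm{cr}_{|T|}F\bigl((V_t)_{t\in T}\bigr),\qquad \mathrm{cr}_0F=F(0).$$
They are exact in $F$. The functor $F$ is *polynomial of degree $\le r$* if $\mathrm{cr}_{r+1}F=0$. Degree $\le0$ means constant. We use the following standard properties of functors of degree $\le r$.

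* **(P1)** They are closed under subquotients, extensions, and $F\mapsto F(-\oplus R)$. If $r\ge1$, the inclusion $F\to F(-\oplus R)$ is an isomorphism on $\mathrm{cr}_r$.
* **(P2)** For maps $f,g_1,\dots,g_{r+1}:V\to W$, one has $\sum_{T\subseteq[r+1]}(-1)^{|T|}F(f+\sum_{t\in T}g_t)=0$.
* **(P3)** If $r\ge1$, then $\mathrm{cr}_rF$ is additive in each variable.
* **(P4)** A biadditive functor, such as $\otimes_{\mathbb Z}$ or $\mathrm{Tor}_1^{\mathbb Z}$, applied to functors of degrees $\le r$ and $\le s$ gives a functor of degree $\le r+s$.

The additive group of $V$ acts on $V\oplus R$ by the transvections $t_v(w,x)=(w+vx,x)$. For $f:V\to W$ we have $(f\oplus1)t_v=t_{f(v)}(f\oplus1)$. So
$$(T_qF)(V)=H_q\bigl(V;F(V\oplus R)\bigr)$$
is a functor of $V$.

**Lemma 2.1.** *Let $F$ have degree $\le r$. Then $T_qF$ has degree $\le r+q$. If $r\ge1$, then $T_0F$ has degree $\le r-1$.*

*Proof.* Let $\mathfrak a_V$ be the augmentation ideal of $\mathbb Z[V]$. The map $v\mapsto t_v-1$ is additive, so (P2) gives $\mathfrak a_V^{r+1}F(V\oplus R)=0$. Thus the subfunctors $\mathfrak a_V^jF(V\oplus R)$ form a finite filtration. Each graded piece $G$ has degree $\le r$, and $V$ acts trivially on $G(V)$. There is a natural exact sequence
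$$0\to H_q(V;\mathbb Z)\otimes G(V)\to H_q(V;G(V))\to \mathrm{Tor}^{\mathbb Z}_1(H_{q-1}(V;\mathbb Z),G(V))\to0 .$$
The functor $H_q(-;\mathbb Z)$ has degree $\le q$, because its $(q+1)$-st cross effect is $\widetilde H_q(BV_1\wedge\dots\wedge BV_{q+1})=0$. The first assertion now follows from (P4), (P1) and the long exact sequences of the filtration.

Let $r\ge1$. By (P1), $\mathrm{cr}_rT_0F$ is a quotient of $\mathrm{cr}_rF$. By (P3), it suffices to show that each $z\in\mathrm{cr}_rF(R,\dots,R)\subseteq F(R^r)$ maps to zero in $(T_0F)(R^r)$.

For $x\in e_rR\oplus e_{r+1}R$, let $\alpha_x:R^r\to R^{r+1}$ fix $e_1,\dots,e_{r-1}$ and send $e_r$ to $x$. By (P3), $F(\alpha_x)z$ is additive in $x$. Since $t_{e_r}\alpha_{e_{r+1}}=\alpha_{e_r+e_{r+1}}$, we get
$$F(\alpha_{e_r})z=\bigl(F(t_{e_r})-1\bigr)F(\alpha_{e_{r+1}})z .$$
The left side is the image of $z$ under the standard inclusion. The right side vanishes in the coinvariants. ∎

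## 3. Proof of Theorem C

### 3.1. Cuts

For $\lambda\subseteq S$, let $U_{S,\lambda}\subseteq U_S$ be the subgroup fixing $e_s$ for all $s\in\lambda$. The $U_S$-orbits on $\mathrm{Hom}_{\mathrm{OVI}(R)}(R^d,R^S)$ are indexed by pivot sets $\lambda$. The coordinate embedding with pivot set $\lambda$ has stabilizer $U_{S,\lambda}$. Shapiro's lemma therefore gives, naturally in $S$,
$$\mathbf H_i(P_d\otimes F)_S=\bigoplus_{\lambda\subseteq S,\ |\lambda|=d}H_i\bigl(U_{S,\lambda};F(R^S)\bigr).\tag{3.1}$$

Fix $\lambda\subseteq S\subseteq[n]$ and $0\le a\le n$. Let $p_a$ be the coordinate projection of $R^S$ that kills the $e_s$ with $s\le a$. For $g\in U_{S,\lambda}$, let $\varepsilon_a(g)$ be obtained by replacing the entries $g_{st}$ with $s\le a<t$ by zero. This is a group endomorphism, and $p_ag=\varepsilon_a(g)p_a$. Together with $F(p_a)$, it defines an endomorphism of the pair $(U_{S,\lambda},F(R^S))$. We call this endomorphism the *cut* $\varepsilon_a$.

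The cuts are commuting idempotents, $\varepsilon_0$ is the identity, and they commute with the maps induced by inclusions $S\subseteq S'\subseteq[n]$. Hence
$$H_i\bigl(U_{S,\lambda};F(R^S)\bigr)=\bigoplus_{0\in J\subseteq\{0,\dots,n\}}H_i\bigl(U_{S,\lambda};F(R^S)\bigr)^J,\tag{3.2}$$
where on the $J$-summand $\varepsilon_a$ acts as $1$ for $a\in J$ and as $0$ for $a\notin J$.

Call $\delta=(n,\lambda,J)$ a *diagram*, and write $H_i(\delta;F)$ for the $J$-summand when $S=[n]$. A point $c\in[n]\setminus\lambda$ is *idle* if both $c-1$ and $c$ lie in $J$, and *active* otherwise. Let $\nu(\delta)$ be the number of active points, and let $b(\delta)$ be the number of active points that lie in $J$.

**Lemma 3.1.** *If $c\in S$ is idle, then $S\setminus\{c\}\subseteq S$ induces an isomorphism on $J$-summands.*

*Proof.* The idempotent $\varepsilon_{c-1}\varepsilon_c$ has the same image on the pairs attached to $S\setminus\{c\}$ and to $S$. This image consists of the block diagonal subgroup with blocks $S_{<c}$ and $S_{>c}$, together with the module $F(R^{S_{>c}})$. The image of the idempotent on homology is the homology of this retract. So the inclusion is an isomorphism on the image of $\varepsilon_{c-1}\varepsilon_c$. It also commutes with all other cuts, which proves the lemma. ∎

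### 3.2. The vanishing theorem

**Proposition 3.2.** *If $F$ has degree $\le r$ and $H_i(\delta;F)\ne0$, then*
$$\nu(\delta)\le r+2i\qquad\text{and}\qquad b(\delta)\le i .$$

*Proof.* We induct on $n$, for all $F,r,i$ simultaneously. The case $n=0$ is trivial. Let $n\ge1$ and put $\delta'=(n-1,\lambda\setminus\{n\},J\setminus\{n\})$. Write $\nu,b$ and $\nu',b'$ for the invariants of $\delta$ and $\delta'$.

Write $F=F(0)\oplus\overline F$ with $\overline F(0)=0$. The cut $\varepsilon_n$ is the identity on the group and the projection to $F(0)$ on coefficients. So we may assume that $F$ is constant if $n\in J$, and that $F(0)=0$ if $n\notin J$. Then $H_i(\delta;F)$ is defined by the conditions on $\varepsilon_0,\dots,\varepsilon_{n-1}$ alone.

Suppose $n\in\lambda$. Then $U_{n,\lambda}=U_{n-1,\lambda\setminus\{n\}}$, and $H_i(\delta;F)=H_i(\delta';F(-\oplus R))$. Also $\nu=\nu'$ and $b=b'$, so induction applies.

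Suppose $n\notin\lambda$. The last column gives an extension
$$1\to R^{n-1}\to U_{n,\lambda}\to U_{n-1,\lambda}\to1,$$
with Hochschild–Serre spectral sequence
$$E^2_{p,q}=H_p\bigl(U_{n-1,\lambda};(T_qF)(R^{n-1})\bigr)\Longrightarrow H_{p+q}\bigl(U_{n,\lambda};F(R^n)\bigr).$$
For $a\le n-1$, the cut $\varepsilon_a$ acts on the kernel by $p_a$, on the quotient by $\varepsilon_a$, and on coefficients by $F(p_a\oplus1)$. It therefore acts on the spectral sequence, and on $E^2$ it is the cut $\varepsilon_a$ for the functor $T_qF$. Taking a joint eigenspace of commuting idempotents is exact. Hence
$$H_{i-q}(\delta';T_qF)\ne0\quad\text{for some }0\le q\le i .$$
There are three cases.

* **$q\ge1$.** Lemma 2.1 and induction give $\nu'\le(r+q)+2(i-q)\le r+2i-1$ and $b'\le i-1$. Since $\nu\le\nu'+1$ and $b\le b'+1$, we are done.
* **$q=0$ and $n\in J$.** Here $T_0F=F$ is constant, so $\varepsilon_{n-1}$ is the identity on $H_i(U_{n-1,\lambda};(T_0F)(R^{n-1}))$. Thus $n-1\in J$ and $n$ is idle. So $\nu=\nu'$ and $b=b'$, and induction applies.
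* **$q=0$ and $n\notin J$.** Here $F\neq0$ and $F(0)=0$, so $r\ge1$. By Lemma 2.1, $T_0F$ has degree $\le r-1$. Induction gives $\nu=\nu'+1\le r+2i$ and $b=b'\le i$. ∎

### 3.3. Regularity

By (3.1) and (3.2), the cube defining $K(\mathbf H_i(P_d\otimes F))_n$ is a direct sum of cubes indexed by diagrams $\delta=(n,\lambda,J)$ with $|\lambda|=d$. The $\delta$-cube has the $J$-summand at $S\supseteq\lambda$, and is zero at other $S$.

If $\delta$ has an idle point $c$, then all maps in direction $c$ are isomorphisms by Lemma 3.1. The total complex of the $\delta$-cube is then acyclic.

Suppose that $\delta$ has no idle point and that the $\delta$-cube is nonzero at $S$. Indices $a$ that define the same cut of $S$ must then all lie in $J$ or all lie outside $J$. So the value at $S$ is $H_i(\delta_S;F)$ for an induced diagram $\delta_S$ of size $|S|$. The two cuts of $S$ adjacent to $c\in S$ are $\varepsilon_{c-1}$ and $\varepsilon_c$, so $\delta_S$ has no idle point either. Proposition 3.2 gives $|S|-d\le r+2i$. Hence the total complex of the $\delta$-cube is zero in degree $p$ whenever $n-p>d+r+2i$.

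This proves the regularity bound.

### 3.4. Dimensions

Call a diagram without idle points a *core*. Deleting an idle point merges two cuts in $J$ and does not change the status of any other point. By Lemma 3.1 it does not change $H_i(\delta;F)$. Every diagram reduces in this way to a unique core.

Let $(m,\lambda,J)$ be a core, and put $\ell=|J|-1$. The diagrams of size $n\ge m$ with this core are obtained by distributing $n-m$ idle points among the $\ell+1$ cuts in $J$. Therefore
$$\dim\mathbf H_i(P_d\otimes F)_n=\sum_{\substack{\text{cores }\delta=(m,\lambda,J)\\ |\lambda|=d,\ m\le n}}\dim H_i(\delta;F)\binom{n-m+\ell}{\ell}.\tag{3.3}$$
By Proposition 3.2, a core with $H_i(\delta;F)\neq0$ satisfies
$$m=d+\nu(\delta)\le d+r+2i,\qquad \ell\le d+b(\delta)\le d+i .$$
So (3.3) is a polynomial of degree $\le d+i$ once $n\ge d+r+2i$. This proves Theorem C. ∎

## 4. Proof of Theorem D

For commuting elements $y_1,\dots,y_i$ of a group, let $\langle y_1,\dots,y_i\rangle$ be the homology class of the cycle $\sum_{\sigma}\operatorname{sgn}(\sigma)[y_{\sigma(1)}|\cdots|y_{\sigma(i)}]$ in the normalized bar complex. It is the image of the fundamental class of $\mathbb Z^i$, and it vanishes if some $y_j=1$.

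**Part (1).** Theorem C gives the upper bound $2i$.

For the lower bound, choose an additive map $\chi:R\to k$ with $\chi(1)=1$. This is possible because the ring $R\otimes k$ is nonzero. Define homomorphisms $\chi_j:U_{2i}\to k$ by $\chi_j(g)=\chi(g_{2j-1,2j})$. The class $\chi_1\cup\dots\cup\chi_i$ takes the value $\pm1$ on $\langle x_{12},x_{34},\dots,x_{2i-1,2i}\rangle$. It restricts to zero on $U_S$ for every $S\subsetneq[2i]$, since some $\chi_j$ does. So $\mathbf H_i(k)$ needs a generator in degree $2i$.

**Part (2).** Apply (3.3) with $d=0$ and $F=k$. All dimensions are finite, because $U_n$ has a finite central series with quotients $(R,+)$.

A contributing core has $1\le m\le2i$. It has $m\in J$ because the coefficients are constant, so $1\le\ell\le i$. The polynomial $\binom{t-m+\ell}{\ell}$ vanishes at $t=m-\ell,\dots,m-1$. It therefore gives the correct multiplicity of the core for all $n\ge m-\ell$. Since $m-\ell\le2i-1$, the polynomial
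$$f_i(t)=\sum_{\text{cores }\delta}\dim H_i(\delta;k)\binom{t-m+\ell}{\ell}$$
agrees with $\dim H_i(U_n;k)$ for $n\ge2i-1$.

To find the leading term, let $W_q(m)\subseteq H_q(U_m;k)$ be the common kernel of $\varepsilon_1,\dots,\varepsilon_{m-1}$. For $m\ge2$, Proposition 3.2 shows that $W_q(m)=0$ unless $m\le2q$. Also $W_1(2)=R\otimes k$.

Let $\delta$ be a contributing core, and let $m_1,\dots,m_\ell\ge2$ be the differences between consecutive elements of $J$. The idempotent $\prod_{a\in J}\varepsilon_a$ retracts $U_m$ onto $U_{m_1}\times\dots\times U_{m_\ell}$. The Künneth formula gives
$$H_i(\delta;k)=\bigoplus_{q_1+\dots+q_\ell=i}W_{q_1}(m_1)\otimes\dots\otimes W_{q_\ell}(m_\ell).$$
If $\ell=i$, then every $q_j$ is $1$ and every $m_j$ is $2$. So the coefficient of $t^i$ in $f_i$ is $\beta^i/i!$.

**Part (3).** The only possible contributing core with $m-\ell>2i-2$ has $m=2i$ and $J=\{0,2i\}$. Its binomial polynomial takes the value $-1$ at $t=2i-2$. Hence
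$$f_i(2i-2)=\dim H_i(U_{2i-2};k)-\dim W_i(2i),$$
and we must show that $W_i(2i)\ne0$.

Put $y_j=x_{2j,2j+1}$ for $1\le j<i$, and $y_i=x_{1,2i}$. These elements commute. Each of $\varepsilon_1,\dots,\varepsilon_{2i-1}$ sends $y_i$ to $1$, so $z=\langle y_1,\dots,y_i\rangle$ lies in $W_i(2i)$. To prove $z\ne0$, we may map to $U_{2i}(\mathbb F_2)$, and so assume $R=\mathbb F_2$. We construct a cocycle that detects $z$.

For $g\in U_{2i}(\mathbb F_2)$, let $\rho_m(g)$ be its upper left $m\times m$ block. For $m\ge3$ write
$$\rho_m(g)=\begin{pmatrix}A&u&v\\0&1&t\\0&0&1\end{pmatrix},\qquad \gamma_m(g)=\bigl(\,tA\ \big|\ (1+t)u+v\ \big|\ tv\,\bigr).$$
Here $A=\rho_{m-2}(g)$, and $\gamma_m(g)$ is an $(m-2)\times m$ matrix. We claim that
$$\gamma_m(gh)=\rho_{m-2}(g)\gamma_m(h)+\gamma_m(g)\rho_m(h).\tag{4.1}$$
Denote the blocks of $h$ by primes. The blocks of $gh$ are $AA'$, $\ Au'+u$, $\ Av'+t'u+v$ and $t+t'$. Using $2=0$ and $t'^2=t'$, both sides of (4.1) equal
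$$\bigl(\,(t+t')AA'\ \big|\ (1+t+t')Au'+Av'+(1+t)u+v\ \big|\ (t+t')(Av'+v)+(1+t)t'u\,\bigr).$$

Let $\theta(g)$ be the column formed by the first $2i-1$ entries of the last column of $g$. Then $\theta(gh)=\rho_{2i-1}(g)\theta(h)+\theta(g)$. Define the $1\times1$ matrix
$$\varphi(g_1,\dots,g_i)=\gamma_3(g_1)\,\gamma_5(g_2)\cdots\gamma_{2i-1}(g_{i-1})\,\theta(g_i).$$
By (4.1), the formula for $\theta$, and $\rho_1=1$, the coboundary of $\varphi$ telescopes to zero. So $\varphi$ is a cocycle with trivial coefficients $\mathbb F_2$.

We have $\gamma_{2j+1}(y_l)=0$ for $l\ne j$, and $\gamma_{2j+1}(y_j)=(\mathrm{Id}\,|\,0\,|\,0)$. Similarly $\theta(y_l)=0$ for $l\ne i$, and $\theta(y_i)=e_1$. Only the identity permutation contributes to $\varphi(z)$, and it contributes $1$. Thus $z\neq0$. ∎

## 5. Proof of Theorem E

### 5.1. Truncated simplices

Let $\mathcal A_D$ be the category of contravariant functors to $k$-modules from the full subcategory of OI on $[0],\dots,[D]$. An object $E$ consists of modules $E(0),\dots,E(D)$, called its *levels*, with face maps $\partial_j:E(a)\to E(a-1)$ for $1\le j\le a$ satisfying the usual identities.

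Let $\Delta_n(a)=(I_a)_n$ be the free module on the $a$-element subsets of $[n]$, with $\partial_j$ deleting the $j$-th element. A morphism $\Delta_m\to\Delta_n$ in $\mathcal A_D$ acts on level $0$ by a scalar, which we call its *mass*. An order-preserving injection $[m]\to[n]$ induces a morphism of mass $1$. Because of the truncation, there are also morphisms that are not linear combinations of these.

Let $X\to Y\to Z$ and $V$ be as in Theorem E. By Yoneda's lemma, the two maps are given by matrices of linear combinations of OI-morphisms between sets of size $\le D$. For $E\in\mathcal A_D$, replace each summand $I_a$ by $E(a)$ and use the same matrices. This gives a complex, whose homology we denote by $V(E)$. We obtain an additive functor on $\mathcal A_D$ with
$$V(\Delta_n)=V_n,$$
compatibly with order-preserving injections. We apply this functor termwise to complexes. It preserves contractibility and termwise split exact sequences.

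Define the *join* by
$$(E*E')(a)=\bigoplus_{b+c=a}E(b)\otimes E'(c).$$
Here $\partial_j$ acts as $\partial_j\otimes1$ if $j\le b$, and as $1\otimes\partial_{j-b}$ otherwise. The join is associative with unit $\Delta_0$, and $\Delta_m*\Delta_n=\Delta_{m+n}$. Extend it to complexes with the usual signs.

Let $\sigma$ be $\Delta_1$ in homological degree $0$. Let $\tau$ be the complex $\iota:\Delta_0\to\Delta_1$ in degrees $1$ and $0$, where $\iota$ is the inclusion. We write joins of these as words. Then
$$K(V)_n=V(\tau^n).$$

### 5.2. A contractible word

**Lemma 5.1.** *For $m=2^D$ there is a morphism $\pi:\Delta_m\to\Delta_{m-1}$ of mass $1$ in $\mathcal A_D$.*

*Proof.* This is clear for $D=0$. Given $\pi$ for $D$, define a morphism of mass $1$ in $\mathcal A_D$ by
$$\pi'=\pi*1_{\Delta_m}+1_{\Delta_m}*\pi-\pi*\iota*\pi:\ \Delta_{2m}\to\Delta_{2m-1}.$$
If $A\subseteq\{1,\dots,m\}$, the first and third terms cancel on $A$, so $\pi'(A)=A$. If $A\subseteq\{m+1,\dots,2m\}$, the second and third terms cancel, so $\pi'(A)$ is the translate $A-1$.

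We extend $\pi'$ to subsets $A$ of size $D+1$. If $A$ meets both halves of $[2m]$, each of its two parts has at most $D$ elements. The displayed formula then still makes sense, and it commutes with faces because $\pi$ does. If $A$ lies in the left or right half, put $\pi'(A)=A$ or $\pi'(A)=A-1$, respectively. This commutes with faces by the previous paragraph. So $\pi'$ extends to a morphism in $\mathcal A_{D+1}$. ∎

Define words by $w_0=\tau$ and $w_D=\sigma^{2^D-1}\,\tau\,w_{D-1}$. The word $w_D$ has length $2^{D+1}-1$ and contains $\tau$ exactly $D+1$ times.

**Lemma 5.2.** *The complex $w_D$ is contractible in $\mathcal A_D$.*

*Proof.* For $D=0$, the map $\iota$ is an isomorphism in $\mathcal A_0$. Let $D\ge1$ and $m=2^D$. Put $T=\sigma^{m-1}\tau=[\Delta_{m-1}\to\Delta_m]$, with differential $\mathsf d$. Regard the map $\pi$ of Lemma 5.1 as a homotopy on $T$. The chain map $u=1-\mathsf d\pi-\pi\mathsf d$ is homotopic to the identity. It vanishes on level $0$, because $\pi$ has mass $1$.

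Let $h$ be a contraction of $w_{D-1}$ in $\mathcal A_{D-1}$. On the summand $T(b)\otimes w_{D-1}(c)$ of $w_D=T*w_{D-1}$, where $b+c\le D$, define
$$h'(x\otimes y)=\begin{cases}(-1)^{|x|}\,u(x)\otimes h(y),&b\ge1,\\0,&b=0.\end{cases}$$
Here $|x|$ is the homological degree. This is well defined, since $b\ge1$ forces $c\le D-1$.

The map $h'$ commutes with faces. The only case that needs comment is the face from $b=1$ to $b=0$, where we use $\partial_1u(x)=u(\partial_1x)=0$. Thus $h'$ is a null-homotopy of $u*1$ in $\mathcal A_D$. Since $u*1$ is homotopic to the identity, $w_D$ is contractible. ∎

### 5.3. Conclusion

Put $N=2^{D+1}-1$, and let $v_j$ be the prefix of $w_D$ of length $j$. We claim that for $0\le j\le N$ and $m\ge0$,
$$H_p\bigl(V(v_j\tau^m)\bigr)=0\quad\text{whenever } p\le m+j-N.\tag{5.1}$$

If $j=N$, the complex is contractible by Lemma 5.2. For $j<N$ we induct on $m$. When $m=0$, the condition forces $p<0$. So let $m\ge1$.

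If the next letter of $w_D$ is $\tau$, then $v_j\tau^m=v_{j+1}\tau^{m-1}$, and induction applies. If it is $\sigma$, the sequence $0\to\sigma\to\tau\to\Delta_0[1]\to0$ gives a termwise split exact sequence
$$0\to v_{j+1}\tau^{m-1}\to v_j\tau^m\to(v_j\tau^{m-1})[1]\to0 .$$
Apply $V$. By induction, both outer complexes have no homology in degrees $\le m+j-N$. This proves (5.1).

Taking $j=0$ gives $H_pK(V)_n=0$ for $n\ge N+p$. That is, $\operatorname{reg}V\le N-1$.

Finally, for $n\ge N$ the complex $V(w_D\,\sigma^{n-N})$ is acyclic. In the finite-dimensional case its Euler characteristic gives
$$\sum_{j=0}^{D+1}(-1)^j\binom{D+1}{j}\dim V_{n-j}=0 .$$
So $\dim V_n$ is polynomial for $n\ge N-D-1$. ∎

## 6. Proof of Theorem A

For a nonnegatively graded complex $C$ of OI-modules, let $\mathbb H_s(C)_n$ be the homology of the total complex of $K(C)_n$. There is a spectral sequence
$$H_pK(H_qC)_n\Longrightarrow\mathbb H_{p+q}(C)_n.\tag{6.1}$$

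**Lemma 6.1.** *Let $D_0\le D_1\le\cdots$, and suppose that $\mathbb H_s(C)_n=0$ for $n>D_s$. Then there is a quasi-isomorphism $L\to C$ with each $L_s$ free and generated in degrees $\le D_s$.*

*Proof.* Suppose that $L_{<s}\to C$ has been constructed, and that its mapping cone $Z$ has $H_jZ=0$ for $j<s$. For $s=0$ we start from the zero complex. By (6.1), $H_0K(H_sZ)=\mathbb H_s(Z)$.

Let $n>D_s$. Then $K(L_j)_n$ is acyclic for each $j<s$, so $\mathbb H_s(Z)_n=\mathbb H_s(C)_n=0$. Hence $H_sZ$ is generated in degrees $\le D_s$.

Choose a free module $L_s$ generated in those degrees, with a map to the cycles of $Z_s=C_s\oplus L_{s-1}$ that surjects onto $H_sZ$. Up to sign, the two components of this map extend the chain map and the differential to $L_s$. The new cone has no homology in degrees $\le s$, and we continue. ∎

Let $C(M)$ be the complex of OI-modules whose value on $S$ is the bar complex $C_*(U_S;M_S)$. It is exact in $M$, commutes with direct sums, and has homology $\mathbf H_*(M)$.

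By Theorem C, $H_pK(\mathbf H_q(Q_j))_n=0$ for $n>d_j+2q+p$. So (6.1) gives
$$\mathbb H_t(C(Q_j))_n=0\quad\text{for } n>d_j+2t.$$
The resolution gives a spectral sequence $\mathbb H_t(C(Q_j))\Rightarrow\mathbb H_{j+t}(C(M))$. Hence $\mathbb H_s(C(M))_n=0$ for $n>D_s$. The $D_s$ are nondecreasing, so Lemma 6.1 provides $L\to C(M)$.

The module $\mathbf H_i(M)$ is a quotient of $\ker(L_i\to L_{i-1})$. Theorem E, applied to $0\to L_i\to L_{i-1}$, proves (1). Applied to $L_{i+1}\to L_i\to L_{i-1}$, it proves (2) and the range in (3).

Now suppose that $(R,+)$ is finitely generated and that $Q_0,\dots,Q_i$ are finitely generated and free. Consider the spectral sequence
$$\mathbf H_q(Q_j)_n\Longrightarrow\mathbf H_{j+q}(M)_n.\tag{6.2}$$
The groups $U_{n,\lambda}$ are finitely generated and nilpotent. So for noetherian $k$, formula (3.1) shows that the terms with $j\le i$ are finitely generated $k$-modules. Over a field, Theorem C gives $\dim\mathbf H_{i-j}(Q_j)_n=O(n^{d_j+i-j})$. The degree bound in (3) follows. ∎

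**Recovering the theorem of [PSS].** Under its hypotheses, the noetherianity theorem quoted in §1.2 lets us take every $Q_j$ finitely generated and free. Then each $\mathbf H_i(M)_n$ is a finitely generated $k$-module by (6.2). By Theorem A(1), $\mathbf H_i(M)$ is generated in finitely many degrees. So it is finitely generated.

## 7. Proof of Theorem B

We first show, by binary search, that the size $2^D$ in Lemma 5.1 is minimal.

**Lemma 7.1.** *If $0\le n<m<2^D$, then every morphism $f:\Delta_m\to\Delta_n$ in $\mathcal A_D$ has mass $0$.*

*Proof.* We induct on $D$. The case $D=0$ is vacuous. Put $s=\lceil m/2\rceil$, so that $s-1$ and $m-s$ are both less than $2^{D-1}$. Write $f(\{s\})=\sum_{y\in[n]}c_y\{y\}$. Applying $\partial_1$ shows that the mass of $f$ is $\sum_yc_y$. We show that each $c_y$ is zero.

Suppose $y<s$. For $A\subseteq[s-1]$ with $|A|\le D-1$, take the terms of $f(A\cup\{s\})$ whose largest element is $y$, and delete $y$ from them. This operation commutes with faces. It defines a morphism $\Delta_{s-1}\to\Delta_{y-1}$ in $\mathcal A_{D-1}$ of mass $c_y$. By induction, $c_y=0$.

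Suppose $y\ge s$. Use instead subsets $A\subseteq\{s+1,\dots,m\}$ and the terms of $f(\{s\}\cup A)$ whose smallest element is $y$. This gives a morphism $\Delta_{m-s}\to\Delta_{n-y}$ in $\mathcal A_{D-1}$ of mass $c_y$. Since $n-y<m-s$, again $c_y=0$. ∎

Fix $D\ge2$ and $m=2^D-1$. Define an OI-module $G$ by
$$G_n=\mathrm{Hom}_{\mathcal A_D}(\Delta_m,\Delta_n).$$
The OI-maps preserve mass. By Lemma 7.1, mass vanishes on $G_n$ for $n<m$, while the identity in $G_m$ has mass $1$. Hence
$$H_0K(G)_m\ne0.\tag{7.1}$$

Next we express $G$ as a kernel. Let $A,A'$ range over the $D$-element subsets of $[m]$. For $B\subseteq A$, let $\partial_{A,B}:I_D\to I_{|B|}$ retain from a $D$-element set the elements in the positions that $B$ occupies in $A$. Define
$$\phi:X=\bigoplus_AI_D\longrightarrow Y=\bigoplus_{(A,A')}I_{|A\cap A'|},\qquad (x_A)\longmapsto\bigl(\partial_{A,A\cap A'}x_A-\partial_{A',A\cap A'}x_{A'}\bigr).$$
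Every $B\subseteq[m]$ with $|B|\le D$ lies in some $A$. A family $(x_A)\in\ker\phi$ therefore defines a unique morphism $f$, by $f(B)=\partial_{A,B}x_A$. Conversely, each morphism $f$ gives the family $(f(A))$ in $\ker\phi$. So $G=\ker\phi$.

In particular, since $m>D$, we have $H_2K(\operatorname{coker}\phi)_m=H_0K(G)_m\ne0$. The module $\operatorname{coker}\phi$ is presented in degrees $\le D$ and has regularity at least $2^D-3$, as claimed in §1.3.

Now take $R=\mathbb Z$. Using the functor $\mathrm{OI}\to\mathrm{OVI}(\mathbb Z)$, the matrix of $\phi$ defines a map $\widetilde\phi:\widetilde X\to\widetilde Y$, where each $I_a$ is replaced by $P_a$. Taking pivot sets identifies $\mathbf H_0(P_a)$ with $I_a$, and $\mathbf H_0(\widetilde\phi)$ with $\phi$.

Let $u=x_{12}\in U_D(\mathbb Z)$. Let $\psi:\widetilde X\to\widetilde X$ act on each summand $P_D$ by $[f]\mapsto[fu]-[f]$. Precomposition with $u$ preserves pivot sets, so $\mathbf H_0(\psi)=0$.

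On the other hand, $u$ has infinite order and every morphism of $\mathrm{OVI}(\mathbb Z)$ is injective. So $(P_D)_n$ is a free $k[u^{\pm1}]$-module, and $\psi$ is injective.

Define $M$ by the exact sequence
$$0\to\widetilde X\xrightarrow{(\widetilde\phi,\ \psi)}\widetilde Y\oplus\widetilde X\to M\to0 .$$
Both free modules are finitely generated in degrees $\le D$. The long exact sequence in homology gives a surjection
$$\mathbf H_1(M)\twoheadrightarrow\ker\bigl((\phi,0):X\to Y\oplus X\bigr)=G .$$
By (7.1), $\mathbf H_1(M)$ needs a generator in degree $2^D-1$. ∎
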